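\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\newtheorem{fcor}[fthm]{Corollary}
\newtheorem*{kconj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bO}{\mathbb O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\cE}{\mathcal E}
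\newcommand{\cN}{\mathcal N}
\newcommand{\sX}{\mathscr X}
\newcommand{\tP}{\mathtt P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rank}{rank}

\title[Tilting positivity]{Tilting positivity and the geometric Stanley--Stembridge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato [arXiv:2410.12231] attached symmetric functions, one in each cohomological degree, to every smooth proper equivariant variety over the affine Grassmannian of $GL(n)$. He recovered the chromatic quasisymmetric functions of unit interval graphs in this way, and conjectured that $e$-positivity holds for all such varieties. We prove that, for every variety and in every degree, the function is the character of a tilting module in every characteristic. This establishes the conjecture for the coefficient of $e_q^k$ whenever $q$ is a prime power, and for all coefficients over an infinite family of Schubert varieties. We also show that the unimodality half of the Shareshian--Wachs conjecture fails in this generality, already for a smooth projective fourfold.
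\end{abstract}
\maketitle

\section*{Introduction}

Shareshian--Wachs \cite{SW16} predicted that the chromatic quasisymmetric function $X_\Gamma(t)$ of a unit interval graph $\Gamma$ has nonnegative and unimodal coefficients in the basis of elementary symmetric functions. Nonnegativity at $t=1$ amounts to the Stanley--Stembridge conjecture \cite{SS93}, which was proved by Hikita \cite{Hik24}. Nonnegativity in each degree is proved in the recent preprint \cite{OAI26}. Kato \cite{Kat24} (see also Kamnitzer \cite{Kam24}) placed the problem in a much wider setting. He read off $X_\Gamma(t)$ from a particular smooth variety over the affine Grassmannian, and proposed that the positivity is shared by all smooth equivariant varieties over it. To our knowledge, the only degreewise positivity available in this generality has been Schur positivity, which comes from the decomposition theorem.

Let $\Gr$ be the affine Grassmannian of $G=GL(n,\C)$, and put $\bG=GL(n,\C[\![z]\!])$. A partition $\la$ with at most $n$ parts labels a $\bG$-orbit $\bO_\la\subset\Gr$ and its intersection cohomology complex $\IC_\la$. We call a smooth proper $\bG$-variety $\sX$ \emph{admissible} if it comes with an equivariant map $f:\sX\to\Gr$ whose image is the closure of one of these orbits. We then write $f_*\C\cong\bigoplus_\la V^\la(\sX)\boxtimes\IC_\la$ and define symmetric polynomials in $n$ variables by
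\[
\ch_i(\sX):=\sum_\la \dim H^i(V^\la(\sX))\,s_\la=\sum_\mu c_{\mu,i}(\sX)\,e_\mu .
\]
The main theorem of \cite{Kat24} provides an admissible $\sX_\Gamma$ for which $\sum_i t^{i/2}\ch_i(\sX_\Gamma)$ equals $X_\Gamma(t)$ up to a power of $t$.

\begin{kconj}[Kato's geometric Stanley--Stembridge conjecture]
For every admissible $\sX$, all the integers $c_{\mu,i}(\sX)$ are nonnegative.
\end{kconj}

In other words, $\ch_i(\sX)$ should be the character of a direct sum of tensor products of exterior powers. Our first result says that, in every characteristic, it is the character of a direct summand of such a module. For a prime $p$, let $\cE_\la$ be the parity sheaf of $\bO_\la$ with $\Z_p$-coefficients, and let $k^{(p)}_{\nu\mu}$ denote the $p$-Kostka numbers (see \S\ref{subsec:comb} and \S\ref{subsec:parity}).

\begin{fthm}[$\doteq$ Theorem \ref{thm:main}]\label{fthm:main}
Let $\sX$ be admissible and let $p$ be any prime. Then $f_*\Z_p\cong\bigoplus_\la V_p^\la\otimes\cE_\la$ for some complexes $V^\la_p$ of $\Z_p$-modules. Consequently, each $\ch_i(\sX)$ is the character of a tilting module of $GL(n)$ in characteristic $p$, and
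\[
\sum_\nu k^{(p)}_{\nu\mu}\,c_{\nu,i}(\sX)\ge 0\qquad\text{for all $i$ and all $\mu$ with $\mu_1\le n$.}
\]
\end{fthm}

For large $p$ this is Schur positivity. The small primes give new inequalities, and some of these are exactly the conjectured ones.

\begin{fcor}[$\doteq$ Corollaries \ref{cor:rect} and \ref{cor:twocol}]\label{fcor}
Let $\sX$ be admissible.
\begin{enumerate}
\item If $q$ is a prime power and $k\ge1$, then the coefficient of $e_q^k$ in $\ch_i(\sX)$ is nonnegative for every $i$.
\item Suppose that $f(\sX)=\overline{\bO}_{(2^r,1^s)}$ and that $s+2j\nmid\lcm(1,\dots,j)$ for $1\le j\le r$. Then Kato's conjecture holds for $\sX$. The arithmetic condition holds for all $s$ if $r\le2$, and for all but finitely many $s$ for any given $r$.
\end{enumerate}
\end{fcor}

When $\sX$ is projective, the graded Schur coefficients are unimodal by the relative hard Lefschetz theorem. One might therefore expect the unimodality half of the Shareshian--Wachs conjecture to extend to admissible varieties as well. It does not.

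\begin{fthm}[$\doteq$ Theorem \ref{thm:unimodal}]\label{fthm:unimodal}
Let $n=2$. For every $N\ge0$, there is a projective admissible fourfold $\sX$ with
\[
\sum_i c_{(2),i}(\sX)\,t^{i/2}=(N+1)t+2t^2+(N+1)t^3 .
\]
For any $n$, the same polynomial occurs, up to a power of $t$, as the coefficient of any prescribed $e_\mu$ such that $\mu$ has a part equal to $2$.
\end{fthm}

We do not settle Kato's conjecture in full. The first case left open is the coefficient of $e_{21}$ for $n=3$, and Example \ref{ex:three} shows that Theorem \ref{fthm:main} alone cannot decide it.

The link between parity sheaves and tilting modules is due to Juteau--Mautner--Williamson \cite{JMW14,JMW16}. Their results give Theorem \ref{fthm:main} when the cohomology of every fiber of $f$ is even and torsion free. A general admissible variety has neither property. For an arbitrary proper map with smooth source, McNamara and Hone--Williamson described the summands of the direct image that have full support; the summands on smaller strata are left open there (see \cite{HW23}). We determine all the summands in the equivariant case by an induction on dimension. It rests on the classical fact, going back to Rosenlicht and Matsumura \cite{Ros56,Mat63}, that a nontrivial action of a connected solvable group makes a variety ruled.

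Section one collects what we need on Young modules, parity sheaves, and equivariant birational geometry. Section two states the results, derives the corollaries, and then proves the two theorems.

\section{Preliminaries}

Varieties are irreducible and defined over $\C$. Direct images and tensor products of complexes are derived. We put $[m]_t=1+t+\dots+t^{m-1}$. For a complex $V$ of vector spaces we put $\gdim V=\sum_i t^{i/2}\dim H^i(V)$, and for a space $F$ we put $P(F)=\gdim H^\bullet(F,\C)$.

\subsection{Admissible varieties}\label{subsec:adm}
Let $\tP^+$ be the set of partitions with at most $n$ parts. We view $\Gr$ as the space of lattices in $\C(\!(z)\!)^n$ and put $L_0=\C[\![z]\!]^n$. For $\la\in\tP^+$, the orbit $\bO_\la$ consists of the lattices $L\subset L_0$ with $L_0/L\cong\bigoplus_j\C[z]/(z^{\la_j})$. Let $\bI\subset\bG$ be the standard Iwahori subgroup. Actions of $\bG$ and $\bI$ on varieties are algebraic, so they factor through the images of these groups in $GL(n,\C[z]/(z^m))$ for some $m$. The image of $\bI$ is connected and solvable.

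\begin{defn}
An \emph{admissible variety of type} $\la\in\tP^+$ is a smooth proper $\bG$-variety $\sX$ together with an equivariant map $f:\sX\to\Gr$ such that $f(\sX)=\overline{\bO}_\la$.
\end{defn}

Let $\La$ be the ring of symmetric functions and $\La^{(n)}$ the ring of symmetric polynomials in $n$ variables. The latter has the bases $\{s_\la\}_{\la\in\tP^+}$ and $\{e_\mu\}_{\mu_1\le n}$. We define $\ch_i(\sX)\in\La^{(n)}$ and $c_{\mu,i}(\sX)$ (for $\mu_1\le n$) as in the introduction, and put $\ch(\sX)=\sum_it^{i/2}\ch_i(\sX)$. Write $\la'$ for the conjugate of $\la$ and $\unrhd$ for the dominance order. Since $s_\kappa$ is a combination of the $e_\mu$ with $\mu\unrhd\kappa'$, a variety of type $\la$ satisfies
\begin{equation}\label{eqn:support}
c_{\mu,i}(\sX)\neq0\quad\Longrightarrow\quad |\mu|=|\la|\ \text{ and }\ \mu\unrhd\la'.
\end{equation}

\begin{rem}
In \cite{Kat24} the conjecture is phrased in $\La$. This agrees with our formulation when $|\la|\le n$, which covers the varieties $\sX_\Gamma$. For $|\la|>n$ one has to pass to $\La^{(n)}$: when $n=1$, the point $\bO_{(2)}$ gives $s_2=e_1^2-e_2\in\La$.
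\end{rem}

The twisted product $\sX_1*\sX_2$ of two admissible varieties is admissible through the convolution map, and it is projective if both factors are. The geometric Satake correspondence \cite{MV07} gives
\begin{equation}\label{eqn:conv}
\ch(\sX_1*\sX_2)=\ch(\sX_1)\ch(\sX_2).
\end{equation}
The Grassmannian $\bO_{(1^k)}$ is admissible, with $\ch(\bO_{(1^k)})=t^{k(n-k)/2}e_k$.

\subsection{Young modules and tilting characters}\label{subsec:comb}
Fix a prime $p$. For a partition $\nu$ of $d$, let $M^\nu$ be the permutation module of $\Sym_d$ over $\F_p$ on the cosets of the Young subgroup $\Sym_\nu$. Its indecomposable summands are Young modules $Y^\mu$, and the multiplicity $k^{(p)}_{\nu\mu}$ of $Y^\mu$ in $M^\nu$ is the $p$-Kostka number.

\begin{thm}[James, Klyachko, Grabmeier, see \cite{Erd01}; Henke \cite{Hen05}]\label{thm:young}
The following hold.
\begin{enumerate}
\item We have $k^{(p)}_{\mu\mu}=1$, and $k^{(p)}_{\nu\mu}\ne0$ only if $\mu\unrhd\nu$.
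\item Write $\mu=\sum_{a\ge0}p^a\mu(a)$ with each $\mu(a)$ a $p$-restricted partition. Then a Sylow $p$-subgroup of $\prod_a(\Sym_{p^a})^{|\mu(a)|}$ is a vertex of $Y^\mu$.
\item Let $\nu=(d-a,a)$ and $\mu=(d-b,b)$ with $b\le a\le d/2$. Then $k^{(p)}_{\nu\mu}\neq0$ if and only if $p\nmid\binom{d-2b}{a-b}$.
\end{enumerate}
\end{thm}

By the first assertion, there are unique elements $\tau_\mu\in\La$ with
\begin{equation}\label{eqn:tau}
e_\nu=\sum_\mu k^{(p)}_{\nu\mu}\,\tau_\mu .
\end{equation}

\begin{thm}[Donkin \cite{Don93}, \S1 and \S3]\label{thm:donkin}
If $\mu_1\le n$, then the image of $\tau_\mu$ in $\La^{(n)}$ is the character of the indecomposable tilting module $T(\mu')$ of $GL(n)$ in characteristic $p$. Otherwise the image is zero.
\end{thm}

\subsection{Parity sheaves}\label{subsec:parity}
The constructible derived category of a variety, with coefficients in $\Z_p$ or $\F_p$, is a Krull--Schmidt category \cite[\S2.1]{JMW14}.

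\begin{thm}[Juteau--Mautner--Williamson \cite{JMW14} \S2 and \S4.1, \cite{JMW16}]\label{thm:parity}
For each $\bI$-orbit $C\subset\Gr$ there is an indecomposable parity complex $\cE_C$ with $\Z_p$-coefficients, supported on $\overline C$, with $\cE_C|_C=\Z_p[\dim C]$. These complexes have the following properties.
\begin{enumerate}
\item The complex $\cE_C\otimes\F_p$ is indecomposable.
\item Let $\pi_C:Z_C\to\overline C$ be a Bott--Samelson resolution, which is smooth, projective and $\bI$-equivariant. Then $(\pi_C)_*\Z_p$ is a direct sum of shifts of complexes $\cE_{C'}$.
\item If $C$ is dense in $\bO_\la$, write $\cE_\la=\cE_C$. For every $p$, the complex $\cE_\la\otimes\F_p$ is perverse and corresponds to $T(\la)$ under the geometric Satake correspondence.
\end{enumerate}
\end{thm}

The stalks and costalks of $\cE_\la$ are free, so they have the same graded dimensions over $\Q_p$ and over $\F_p$. Hence $\cE_\la\otimes\Q_p$ is perverse. Weight multiplicities in \cite{MV07} are, up to sign, compactly supported Euler characteristics along semi-infinite orbits, so they too are the same over both fields. By Theorem \ref{thm:donkin} we obtain
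\begin{equation}\label{eqn:generic}
\cE_\la\otimes\Q_p\cong\bigoplus_\kappa\IC_\kappa^{\oplus a_\kappa},\qquad\text{where}\quad\sum_\kappa a_\kappa s_\kappa=\tau_{\la'}\in\La^{(n)} .
\end{equation}

Let $\mathcal P$ be the class of complexes on $\Gr$ isomorphic to a finite sum $\bigoplus_CV_C\otimes\cE_C$, where each $V_C$ is a bounded complex of finitely generated $\Z_p$-modules. Torsion is allowed in $V_C$.

\begin{lem}\label{lem:summand}
The class $\mathcal P$ is closed under shifts, finite direct sums, and direct summands.
\end{lem}

\begin{proof}
Only summands need an argument. Each $V_C$ is a direct sum of shifts of $\Z_p$ and of modules $\Z/p^a$. By the Krull--Schmidt property, it is enough to show that $(\Z/p^a)\otimes\cE_C$ is indecomposable for $a\ge1$.

Suppose that it equals $\mathcal A\oplus\mathcal B$ with both terms nonzero. By Nakayama's lemma, $\mathcal A\otimes\F_p$ and $\mathcal B\otimes\F_p$ are nonzero. Their sum is $(\cE_C\otimes\F_p)\oplus(\cE_C\otimes\F_p)[1]$, so each of them is a shift of $\cE_C\otimes\F_p$ by Theorem \ref{thm:parity}(1). Thus both $\mathcal A$ and $\mathcal B$ have nonzero stalks on $C$. This is impossible, since the stalk of their sum is a shift of the indecomposable module $\Z/p^a$.
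\end{proof}

\subsection{Equivariant birational geometry}

\begin{lem}\label{lem:blowup}
Let $\pi:X'\to X$ be a proper map of smooth varieties, and let $\Bbbk$ be $\Z_p$ or $\C$.
\begin{enumerate}
\item If $\pi$ is birational, then $\Bbbk_X$ is a direct summand of $\pi_*\Bbbk$.
\item If $\pi$ is the projectivization of a vector bundle of rank $r$, then $\pi_*\Bbbk\cong\bigoplus_{j=0}^{r-1}\Bbbk_X[-2j]$.
\item If $\pi$ is the blow-up of a smooth subvariety $Z$ of codimension $r$, then $\pi_*\Bbbk\cong\Bbbk_X\oplus\bigoplus_{j=1}^{r-1}\Bbbk_Z[-2j]$.
\end{enumerate}
\end{lem}

\begin{proof}
The unit $\Bbbk_X\to\pi_*\Bbbk$ and its Verdier dual $\pi_*\Bbbk\to\Bbbk_X$ compose to a scalar. This scalar is $1$, as one sees where $\pi$ is an isomorphism, and (1) follows. The powers of $c_1(\mathcal O(1))$ give (2). For (3), combine the map $\pi_*\Bbbk\to\Bbbk_X$ with restriction to the exceptional divisor, followed by projection to the terms $j\ge1$ in (2). The resulting map is an isomorphism on stalks.
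\end{proof}

\begin{thm}\label{thm:bir}
Let $H$ be a connected linear algebraic group.
\begin{enumerate}
\item \textup{(\cite{Sum74}, \cite[Chap.~3]{Kol07})} An $H$-variety with an equivariant map to a proper $H$-variety $Y$ is equivariantly birational over $Y$ to a smooth proper $H$-variety.
\item \textup{(\cite{RY02}, \cite{Sum74})} An equivariant rational map between smooth proper $H$-varieties becomes a morphism after a sequence of blow-ups of the source along smooth $H$-stable centers.
\item \textup{(\cite{Ros56})} Let $F$ be an $H$-variety and $A\subset H$ a closed normal subgroup. There is an $H$-variety $F_1$ with an equivariant identification $\C(F_1)=\C(F)^A$. Moreover, $\dim F-\dim F_1$ is the dimension of a general $A$-orbit.
\end{enumerate}
\end{thm}

For (1), take an equivariant completion of the smooth locus, pass to the closure of the graph of the map to $Y$, and apply functorial resolution of singularities.

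\section{Main Results}

\subsection{Statements}

\begin{thm}\label{thm:main}
Let $f:\sX\to\Gr$ be admissible and let $p$ be a prime. There are bounded complexes $V_p^\la$ of finitely generated $\Z_p$-modules, almost all zero, such that
\begin{equation}\label{eqn:dec}
f_*\Z_p\cong\bigoplus_{\la\in\tP^+}V_p^\la\otimes\cE_\la .
\end{equation}
For each $i\in\Z$, the polynomial $\ch_i(\sX)$ is the character of a tilting module in characteristic $p$. More precisely, for every $\mu$ with $\mu_1\le n$ we have
\begin{equation}\label{eqn:ineq}
\sum_\nu k^{(p)}_{\nu\mu}\,c_{\nu,i}(\sX)=\rank_{\Z_p}H^i(V_p^{\mu'})\ge0 .
\end{equation}
\end{thm}

\begin{rem}
Reducing \eqref{eqn:dec} modulo $p$ makes $H^\bullet(\sX,\F_p)$ a tilting module. This extends the $G$-action on $H^\bullet(\sX_\Gamma,\C)$ in \cite{Kat24} to all admissible varieties and all characteristics.
\end{rem}

\begin{ex}\label{ex:nonequiv}
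The group action cannot be replaced by the assumption that $f_*\C$ is a sum of shifts of the $\IC_\la$. For $n=2$, the variety $\overline{\bO}_{(2)}$ is the quadric cone, that is, the quotient of $\PP^2$ by a linear involution. Let this involution also act on an elliptic curve $E$ by a nontrivial translation. The quotient of $\PP^2\times E$ is smooth and projective, and its map $f$ to $\overline{\bO}_{(2)}$ satisfies $f_*\C\cong H^\bullet(E,\C)\boxtimes\IC_{(2)}[-2]$. The resulting functions are multiples of $s_2=e_1^2-e_2$, and the nonzero ones violate \eqref{eqn:ineq} for $p=2$.
\end{ex}

\begin{cor}\label{cor:rect}
Let $\sX$ be admissible of type $\la$, and put $d=|\la|$.
\begin{enumerate}
\item If $q\le n$ is a prime power and $k\ge1$, then the coefficient of $e_q^k$ in $\ch_i(\sX)$ is nonnegative for all $i$.
\item If $d\le n$ and $d\nmid\lcm(1,\dots,d-\la_1')$, then the coefficient of $e_d$ in $\ch_i(\sX)$ is nonnegative for all $i$.
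\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $q$ be a power of $p$, and let $\mu=(q,\dots,q)$ have $k$ parts. The partition $(1^k)$ is $p$-restricted. By Theorem \ref{thm:young}(2), all orbits of a vertex of $Y^\mu$ on $\{1,\dots,qk\}$ have size $q$. If $Y^\mu$ is a summand of $M^\nu$, then this vertex is conjugate to a subgroup of $\Sym_\nu$, so every part of $\nu$ is divisible by $q$. We also have $\nu_1\le q$, because $\mu\unrhd\nu$. Hence $\nu=\mu$, and \eqref{eqn:ineq} reads $c_{\mu,i}(\sX)\ge0$.

(2) There is a prime power $q=p^a$ with $q\mid d$ and $q>d-\la_1'$. Let $\nu\ne(d)$ satisfy $\nu\unrhd\la'$. Then $0<d-\nu_1<q$, so $p$ divides $\binom d{\nu_1}$ by Lucas' theorem. Therefore $p$ divides $[\Sym_d:\Sym_\nu]$, and the trivial module $Y^{(d)}$ is not a summand of $M^\nu$. Now apply \eqref{eqn:support} and \eqref{eqn:ineq}.
\end{proof}

\begin{cor}\label{cor:twocol}
Let $\sX$ be admissible of type $(2^r,1^s)$, and assume that $s+2j\nmid\lcm(1,\dots,j)$ for $1\le j\le r$. Then $\ch_i(\sX)$ is $e$-positive for every $i$. The assumption holds if $r\le2$, if $r=3$ and $s>0$, and whenever $s\ge\lcm(1,\dots,r)$.
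\end{cor}

\begin{proof}
Put $d=2r+s$. By \eqref{eqn:support}, only the partitions $(d-b,b)$ with $0\le b\le r$ occur. Fix one of them, $\mu=(d-b,b)$, with $d-b\le n$, and put $j=r-b$. The terms on the left of \eqref{eqn:ineq} are indexed by $\nu=(d-a,a)$ with $b\le a\le r$.

If $j=0$, there is only one term. If $j>0$, choose a prime power $q=p^m>j$ that divides $d-2b=s+2j$. Then $p$ divides $\binom{d-2b}{a-b}$ for $b<a\le r$, and Theorem \ref{thm:young}(3) removes all terms with $a>b$. In both cases we get $c_{\mu,i}(\sX)\ge0$.

In each of the three listed cases we have $s+2j>\lcm(1,\dots,j)$ for $1\le j\le r$, which gives the last assertion.
\end{proof}

\begin{ex}\label{ex:three}
For $n=|\la|=2$, Corollary \ref{cor:twocol} proves Kato's conjecture. For $n=|\la|=3$, the primes $2$ and $3$ give, in each degree,
\[
c_{111}\ge0,\qquad c_3\ge0,\qquad c_{21}\ge-\min(c_{111},c_3).
\]
The function $e_{111}-e_{21}+e_3=s_3+s_{21}+s_{111}$ is a tilting character in every characteristic. Thus the remaining inequality $c_{21}\ge0$ is not a formal consequence of Theorem \ref{thm:main}.
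\end{ex}

\begin{thm}\label{thm:unimodal}
Let $n\ge2$ and $N\ge0$. There is a projective admissible variety $\sX_N$ of type $(2)$ and dimension $2n$ such that
\[
t^{1-n}\ch(\sX_N)=\bigl(1+(N+2)t+t^2\bigr)e_1^2+\bigl((N+1)+2t+(N+1)t^2\bigr)e_2 .
\]
Let $\mu$ be a partition with $\mu_1\le n$ that has a part equal to $2$. Then there is a projective admissible $\sX$ such that the coefficient of $e_\mu$ in $\ch(\sX)$ is $(N+1)+2t+(N+1)t^2$ times a power of $t^{1/2}$. For $N\ge2$ this polynomial is not unimodal.
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}
We prove a statement about $\bI$-varieties, since the induction needs a solvable group. By an \emph{$\bI$-model} we mean a smooth proper $\bI$-variety $X$ with an equivariant map $f:X\to\Gr$. We call it \emph{good} if $f_*\Z_p\in\mathcal P$.

\begin{prop}\label{prop:good}
Every $\bI$-model is good.
\end{prop}

\begin{proof}
Let $X$ be an $\bI$-model, and assume that all $\bI$-models of smaller dimension are good.

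\smallskip
\emph{Step 1: it suffices to find one good $\bI$-model $X'$ that is equivariantly birational to $X$ over $\Gr$.}
Given such an $X'$, Theorem \ref{thm:bir}(2) yields a sequence of blow-ups $X''\to X'$ along smooth $\bI$-stable centers, together with a birational morphism $X''\to X$ over $\Gr$. Since $\bI$ is connected, the components of the centers are $\bI$-models, and they have smaller dimension. Hence $X''$ is good by Lemma \ref{lem:blowup}(3). By Lemma \ref{lem:blowup}(1), the direct image from $X$ is a summand of the direct image from $X''$. So $X$ is good by Lemma \ref{lem:summand}.

\smallskip
The image $f(X)$ is the closure of an $\bI$-orbit $C$. Let $I$ be a finite-dimensional quotient of $\bI$ through which the action on $X$ factors. Fix $y\in C$, let $H\subset I$ be its stabilizer, and put $F=f^{-1}(y)$. The Schubert cell $C=I/H$ is an affine space, and the orbit map $I\to C$ has a section given by a product of root subgroups. Thus $H$ is connected and solvable. Moreover, for any $H$-variety $F'$, the space $I\times^HF'$ is a variety isomorphic to $C\times F'$. Since $f^{-1}(C)=I\times^HF$ is open in $X$, the fiber $F$ is a smooth proper variety.

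\smallskip
\emph{Step 2: the case where $H$ acts trivially on $F$.}
Here $X$ is equivariantly birational over $\Gr$ to $X'=Z_C\times F$, with the trivial action on $F$. The direct image from $X'$ is $R\Gamma(F,\Z_p)\otimes(\pi_C)_*\Z_p$, which lies in $\mathcal P$ by Theorem \ref{thm:parity}(2). This case includes $\dim X=0$.

\smallskip
\emph{Step 3: the case where $H$ acts nontrivially on $F$.}
Let $\overline H\neq1$ be the quotient of $H$ by the kernel of its action on $F$. It has a normal subgroup $A$ isomorphic to $\Ga$ or $\Gm$. Indeed, if $\overline H$ is a torus, we take any one-dimensional subtorus. Otherwise the center of its unipotent radical is a nonzero vector group on which $\overline H$ acts linearly, and we take a stable line.

General $A$-orbits in $F$ are curves. By Theorem \ref{thm:bir}(3), there is an $H$-variety $F_1$ of dimension $\dim F-1$ with $\C(F_1)=\C(F)^A$. By Theorem \ref{thm:bir}(1), the variety $I\times^HF_1$ is equivariantly birational over $\overline C$ to an $\bI$-model $S$, and $\dim S=\dim X-1$. Resolving the rational map $X\dashrightarrow S$, we obtain an $\bI$-model $\widetilde X$ birational to $X$ and an equivariant morphism
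\[
\varphi:\widetilde X\longrightarrow S\qquad\text{over }\Gr .
\]
Over $C$, this morphism is induced from the $H$-equivariant map $\widetilde F\to\widetilde F_1$ between the fibers over $y$. These fibers are smooth proper models of $F$ and $F_1$.

As $A$ is connected, $\C(F)^A$ is algebraically closed in $\C(F)$. So a general fiber of $\widetilde F\to\widetilde F_1$ is a smooth connected proper curve. It carries a nontrivial action of $A$, and is therefore $\PP^1$.

We next construct an equivariant rational section of $\varphi$. Embed $A$ in $\PP^1$ in the usual way. Since $\widetilde F$ is smooth and proper, the rational map $\PP^1\times\widetilde F\dashrightarrow\widetilde F$ given by the action is defined at the generic point of $\{\infty\}\times\widetilde F$. This gives a rational map
\[
\widetilde F\dashrightarrow\widetilde F,\qquad x\longmapsto\lim_{a\to\infty}a\cdot x,
\]
which lies over $\widetilde F_1$ and is constant on $A$-orbits. It is $H$-equivariant, because $H$ acts on $A$ by scalars if $A=\Ga$ and trivially if $A=\Gm$, and so fixes $\infty$. It therefore descends to an $H$-equivariant rational section of $\widetilde F\to\widetilde F_1$, which induces an $I$-equivariant rational section of $\varphi$. Let $D\subset\widetilde X$ be the closure of its image. This is an $I$-stable divisor.

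The sheaf $\mathcal G=R^0\varphi_*\mathcal O(D)$ is coherent and $I$-equivariant. Over a dense $I$-stable open set $S^\circ\subset S$, it is locally free of rank two, and $\varphi^{-1}(S^\circ)\cong\PP(\mathcal G|_{S^\circ})$ equivariantly. Take the closure of $S^\circ$ in the Grassmann scheme of locally free rank two quotients of $\mathcal G$, and let $S'$ be an equivariant resolution of this closure. Then $S'$ is an $\bI$-model. The tautological quotient is an equivariant vector bundle $\mathcal V$ of rank two on $S'$, and $X'=\PP(\mathcal V)$ is equivariantly birational to $X$ over $\Gr$.

Since $\dim S'<\dim X$, the model $S'$ is good. Hence $X'$ is good by Lemma \ref{lem:blowup}(2), and Step 1 finishes the proof.
\end{proof}

Now let $\sX$ be admissible. Proposition \ref{prop:good} gives $f_*\Z_p\cong\bigoplus_CV_C\otimes\cE_C$. The cohomology sheaves of $f_*\Z_p$ are locally constant along $\bG$-orbits, and the same is then true of each summand. If $V_C\ne0$, the support $\overline C$ of $V_C\otimes\cE_C$ is therefore a $\bG$-stable subset of $f(\sX)$. So $C$ is dense in some $\bO_\la$ with $\la\in\tP^+$, which proves \eqref{eqn:dec}.

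The multiplicities of the complexes $\IC_\la$ in the direct image are the same for all coefficient fields of characteristic zero. Tensoring \eqref{eqn:dec} with $\Q_p$ and using \eqref{eqn:generic}, we find
\[
\ch_i(\sX)=\sum_{\mu_1\le n}\rank_{\Z_p}H^i(V_p^{\mu'})\,\tau_\mu .
\]
This is a tilting character by Theorem \ref{thm:donkin}. On the other hand, \eqref{eqn:tau} gives
\[
\ch_i(\sX)=\sum_{\mu_1\le n}\Bigl(\sum_\nu k^{(p)}_{\nu\mu}\,c_{\nu,i}(\sX)\Bigr)\tau_\mu .
\]
The $\tau_\mu$ with $\mu_1\le n$ form a basis of $\La^{(n)}$, so comparing coefficients yields \eqref{eqn:ineq}.\qed

\subsection{Proof of Theorem \ref{thm:unimodal}}
We first build a variety over the nilpotent cone $\cN$ of $GL(2)$. Let $F$ be a smooth projective variety with an action of $\Gm$. The group $SL(2)\times\Gm$ acts on $\C^2\times F$, and we put $\sigma=(-1,-1)$. The fixed locus of $\sigma$ is the union of the sets $\{0\}\times Z$, where $Z$ runs over the components of the fixed locus of $-1$ in $F$. Let $m_Z$ be the codimension of $Z$ in $F$.

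Let $W$ be the blow-up of $\C^2\times F$ along this locus. Since $\sigma$ acts by $-1$ on the normal bundle, its fixed locus in $W$ is the exceptional divisor. Hence $Y=W/\langle\sigma\rangle$ is smooth. It carries an action of $GL(2)=(SL(2)\times\Gm)/\langle\sigma\rangle$. Sending $u\in\C^2$ to the endomorphism $v\mapsto\det(u,v)u$ identifies $\C^2/\{\pm1\}$ with $\cN$, and we obtain a projective $GL(2)$-equivariant map
\[
g:Y\longrightarrow\cN .
\]

The fiber of $g$ over a nonzero element is $F$. The fiber over $0$ is $W_0/\langle\sigma\rangle$, where $W_0\subset W$ is the preimage of $\{0\}\times F$. The element $\sigma$ belongs to a connected group that acts on $W_0$, so it acts trivially on $H^\bullet(W_0,\C)$. By Lemma \ref{lem:blowup}(3) and proper base change,
\begin{equation}\label{eqn:fiber}
P(g^{-1}(0))=P(W_0)=P(F)+t\sum_Z[m_Z+1]_t\,P(Z).
\end{equation}

We now transfer $Y$ to the affine Grassmannian. Put
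\[
R=\{(x,\phi)\in\cN\times\operatorname{Hom}(\C^n,\C^2)\mid\operatorname{Im}\phi+x\operatorname{Im}\phi=\C^2\}.
\]
A point of $R$ is the same as a surjection $L_0\to\C^2$ of $\C[\![z]\!]$-modules, where $z$ acts on $\C^2$ by $x$. Taking kernels makes $R$ a principal $GL(2)$-bundle over $\overline{\bO}_{(2)}=\bO_{(2)}\sqcup\bO_{(1,1)}$. The group $\bG$ acts on $R$ through $L_0$. This action commutes with $GL(2)$ and does not change $x$. Define
\[
\sX=(Y\times_{\cN}R)/GL(2)\stackrel{f}{\longrightarrow}\overline{\bO}_{(2)} .
\]
Since $Y\times_\cN R$ is open in $Y\times\operatorname{Hom}(\C^n,\C^2)$, the variety $\sX$ is smooth of dimension $\dim F+2n-2$. A $GL(2)$-linearized $g$-ample line bundle on $Y$ induces an $f$-ample line bundle on $\sX$. Thus $\sX$ is projective and admissible of type $(2)$. Its fibers over $\bO_{(2)}$ and $\bO_{(1,1)}$ are $F$ and $g^{-1}(0)$, respectively.

The variety $\overline{\bO}_{(2)}$ is rationally smooth, because $R$ is smooth over $\C^2/\{\pm1\}$. Hence $\IC_{(2)}$ and $\IC_{(1,1)}$ are constant sheaves on their supports, shifted by $2n-2$ and $2n-4$. Comparing stalks and using \eqref{eqn:fiber}, we get
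\[
\gdim V^{(2)}(\sX)=t^{n-1}P(F),\qquad \gdim V^{(1,1)}(\sX)=t^{n-1}\sum_Z[m_Z+1]_t\,P(Z).
\]
Since $s_2=e_1^2-e_2$ and $s_{11}=e_2$, it follows that
\begin{equation}\label{eqn:twist}
t^{1-n}\ch(\sX)=P(F)\,e_1^2+\Bigl(\sum_Z[m_Z+1]_t\,P(Z)-P(F)\Bigr)e_2 .
\end{equation}

Finally, let $\Gm$ act on the first factor of $\PP^1\times\PP^1$ with weight one, and let $F$ be the blow-up at $N$ distinct points of $\{0\}\times\PP^1$. Then $P(F)=1+(N+2)t+t^2$. The fixed locus of $-1$ consists of the strict transforms of $\{0\}\times\PP^1$ and $\{\infty\}\times\PP^1$, together with one isolated point on each exceptional curve. The coefficient of $e_2$ in \eqref{eqn:twist} is therefore
\[
2(1+t)^2+N(1+t+t^2)-\bigl(1+(N+2)t+t^2\bigr)=(N+1)+2t+(N+1)t^2 .
\]
This choice of $F$ gives the variety $\sX_N$.

For the second assertion, write $e_\mu=e_2e_{\nu_1}\cdots e_{\nu_l}$ and put $\sX=\sX_N*\bO_{(1^{\nu_1})}*\dots*\bO_{(1^{\nu_l})}$. By \eqref{eqn:conv}, $\ch(\sX)$ is $\ch(\sX_N)\,e_\nu$ times a power of $t^{1/2}$. The elements $e_1^2e_\nu$ and $e_2e_\nu$ are distinct members of the elementary basis of $\La^{(n)}$, so the coefficient of $e_\mu$ is as claimed.\qed

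\end{document}
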